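# The XX-model with boundaries: Jordan form of the finite chain and the complete list of cyclotomic cases

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the Jordan normal form of the open XX-chain for all values of its six complex boundary fields and all lengths $L\ge2$. Every Jordan block has size at most 16, except on an explicit set of fields where a block of size at least $(L-3)/2$ appears. We also settle the question of Bilstein and Wehefritz whether their table of factorizations of the secular polynomial is complete. It misses one two-parameter family, and with this family it is complete for long chains.

## 1 Introduction

We study the XX-chain of $L\ge2$ sites with a field at each end,

$$H=\frac12\sum_{j=1}^{L-1}\left[\sigma_j^+\sigma_{j+1}^-+\sigma_j^-\sigma_{j+1}^+\right]+\frac1{\sqrt8}\left[\alpha_-\sigma_1^-+\alpha_+\sigma_1^++\alpha_z\sigma_1^z+\beta_+\sigma_L^++\beta_-\sigma_L^-+\beta_z\sigma_L^z\right].\tag{1.1}$$

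Here $\sigma^\pm=(\sigma^x\pm i\sigma^y)/2$. The six parameters are complex, so $H$ need not be hermitian or diagonalizable.

We begin with what is known. The free fermion method of Lieb, Schultz and Mattis [2] applies to (1.1) once auxiliary degrees of freedom are added [3]. In this way Bilstein and Wehefritz [1] obtained the secular polynomial and the fermionic modes, assuming that the one-particle matrix is diagonalizable. They found the sign which selects the levels of $H$ for three classes of fields. A computer search gave them sixteen factorizations of the polynomial, and they asked whether there are more. Their work was continued in [4].

The spectrum has since been derived from the transfer matrix [5, 6, 7]. The most recent treatment, by Qiao et al. [8], includes the sign rule for general hermitian fields. These works describe eigenvalues and do not give the Jordan structure.

Jordan blocks have been studied for diagonal complex fields [9], at exceptional points of the boundary Temperley–Lieb algebras [10], and in the XY-chain with free ends [11]. For number-conserving fermions, Prosen and Kitahama et al. [12] obtained the many-body blocks from the one-particle blocks. We borrow the $sl_2$ method of the latter authors.

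This paper contains four results.

1. The one-particle Jordan form is given in closed form for all fields (Theorem 1).
2. The Jordan form of $H$ follows by an explicit counting rule, without restriction on the fields (Theorem 2).
3. The blocks of $H$ either have size at most 16 or grow at least linearly with $L$, and we say which happens (Theorem 3).
4. The factorizable cases are classified for long chains, with any number of factors and with fields that may depend on $L$ (Theorem 4).

Sections 2 and 3 set up the one-particle problem and recover the polynomial of [1] in the form we need. Sections 4 to 7 prove the four theorems. Section 8 gives examples, section 9 is a guide to using the results, and section 10 lists open questions. An appendix treats zero modes of even size.

## 2 Reduction to a one-particle matrix

We abbreviate

$$a=\sqrt2\,\alpha_z,\quad b=\sqrt2\,\beta_z,\quad \alpha=\alpha_+\alpha_-,\quad\beta=\beta_+\beta_-,\quad\epsilon=(-1)^L,$$

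$$\kappa_\pm=\alpha_+\beta_-\pm\epsilon\,\alpha_-\beta_+,\qquad \kappa=\alpha_+\beta_-+\alpha_-\beta_+ .$$

Thus $\kappa=\kappa_+$ for even $L$ and $\kappa=\kappa_-$ for odd $L$.

An end is *diagonal* if its two transverse fields vanish, and the chain is *diagonal* if both ends are. The chain is *triangular* if $\alpha_-=\beta_-=0\neq\alpha_+\beta_+$. The case $\alpha_+=\beta_+=0\ne\alpha_-\beta_-$ becomes triangular when all spins are flipped, and we assume this has been done.

Let $c_j=\prod_{i<j}(-\sigma_i^z)\sigma_j^-$ and $\Pi=\prod_j(-\sigma_j^z)$, so that $\sigma_L^+=c_L^\dagger\Pi$ and $\sigma_L^-=\Pi c_L$. With one auxiliary spin $\tau$, put

$$f_j=\tau^xc_j,\qquad \xi=i\tau^y/\sqrt2,\qquad\zeta=\tau^x\Pi/\sqrt2 .$$

The nonzero anticommutators are $\{f_j,f_j^\dagger\}=\{\zeta,\zeta\}=1$ and $\{\xi,\xi\}=-1$. On the subspace $\tau^z=1$, the operator $2H$ equals

$$K=\sum_{j=1}^{L-1}(f_j^\dagger f_{j+1}+f_{j+1}^\dagger f_j)+a(f_1^\dagger f_1-\tfrac12)+b(f_L^\dagger f_L-\tfrac12)+\xi(\alpha_+f_1^\dagger+\alpha_-f_1)+(\beta_+f_L^\dagger-\beta_-f_L)\zeta .$$

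Let $\mathcal V$ be the span of the $2L+2$ generators, and let $M=[K,\cdot\,]$ act on $\mathcal V$. Then $M\in so(\mathcal V)$, and **$2H$ is the image of $M$ in a half-spin representation.**

Write a vector of $\mathcal V$ as $v_0\xi+\sum_j(y_jf_j^\dagger+(-1)^{j-1}y_j'f_j)+v_{L+1}\zeta$, and put $\psi_j=(y_j,y'_j)^T$. We use $Z=\mathrm{diag}(1,-1)$ and

$$|\alpha\rangle=\binom{\alpha_+}{\alpha_-},\quad\langle\alpha|=(\alpha_-,\alpha_+),\quad|\beta\rangle=\binom{\beta_+}{\epsilon\beta_-},\quad\langle\beta|=(\beta_-,\epsilon\beta_+).$$

The eigenvalue equation $Mv=\mu v$ becomes

$$\mu v_0=\langle\alpha|\psi_1,\qquad \mu\psi_j=\psi_{j-1}+\psi_{j+1}\quad(1\le j\le L),\qquad\mu v_{L+1}=\langle\beta|\psi_L,\tag{2.1}$$

where

$$\psi_0=aZ\psi_1+v_0|\alpha\rangle,\qquad\psi_{L+1}=bZ\psi_L+v_{L+1}|\beta\rangle .\tag{2.2}$$

## 3 The polynomial equation

For $\mu\ne0$ the boundary conditions read $\psi_0=U\psi_1$ and $\psi_{L+1}=V\psi_L$, with

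$$U=aZ+\frac1\mu\begin{pmatrix}\alpha&\alpha_+^2\\ \alpha_-^2&\alpha\end{pmatrix},\qquad V=bZ+\frac1\mu\begin{pmatrix}\beta&\epsilon\beta_+^2\\ \epsilon\beta_-^2&\beta\end{pmatrix}.$$

Define the Chebyshev polynomials by $u_{-1}=0$, $u_0=1$ and $u_{n+1}=\mu u_n-u_{n-1}$. Consecutive ones are coprime, and $u_n$ has simple zeros and the parity of $n$. Since $\psi_j=(u_{j-1}-u_{j-2}U)\psi_1$, the problem reduces to $\Omega\psi_1=0$, where

$$\Omega=u_L-u_{L-1}(U+V)+u_{L-2}VU,\qquad\chi(\mu):=\det(\mu-M)=\mu^2\det\Omega .\tag{3.1}$$

Put $\mu=x+1/x$ and $z=x^2$. Then

$$(x-1/x)\,\Omega=x^{L+1}(1-V/x)(1-U/x)-x^{-L-1}(1-xV)(1-xU).$$

Let $U_0,V_0$ be the traceless parts of $U,V$. We have

$$(1+z)\det(1-xU)=(1+z)(1-a^2z)-2\alpha z,$$

$$(1-xU)\,\mathrm{adj}(1-U/x)=1-a^2-\alpha-(x-1/x)U_0,$$

and likewise for $V$. Moreover $\mathrm{tr}\,U_0V_0=2E+c/\mu^2$, where

$$E=ab,\qquad c=\epsilon(\alpha_+^2\beta_-^2+\alpha_-^2\beta_+^2).$$

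The $2\times2$ identity $\det(X-X')=\det X+\det X'-\mathrm{tr}(X'\,\mathrm{adj}X)$ now gives

$$q(z):=z^{L+1}(z-1)^2\chi=P(z)+z^LR(z)+z^{2L}P^*(z),\tag{3.2}$$

with $P^*(z)=z^4P(1/z)$ and

$$\begin{aligned}P&=\big[(1+z)(1-a^2z)-2\alpha z\big]\big[(1+z)(1-b^2z)-2\beta z\big],\\ R&=-2E(1-z^2)^2-\tfrac12P(1)\,z(1+z)^2-c\,z(1-z)^2 .\end{aligned}\tag{3.3}$$

This is the polynomial $q$ of [1], whose $\Lambda$ is our $\mu/4$. Setting $z=-1$ gives

$$\chi(0)=(-1)^{L+1}\kappa^2.\tag{3.4}$$

Every $P$ of degree at most 4 with $P(0)=1$ and $z^4$-coefficient $E^2$ occurs, together with every value of $c$. Indeed, a splitting of $P$ into two factors fixes $a^2,b^2,\alpha,\beta$, and the remaining freedom in $\alpha_\pm,\beta_\pm$ adjusts $c$.

## 4 Jordan form of the matrix $M$

We put

$$F=u_L+ab\,u_{L-2}=\mu u_{L-1}-(1-ab)u_{L-2},\qquad D_\pm=F\pm(a+b)u_{L-1}.$$

For a diagonal chain, $M$ is the direct sum of two zero $1\times1$ blocks and two tridiagonal matrices with characteristic polynomials $D_\pm$. Their off-diagonal entries are nonzero, so each has one Jordan block per eigenvalue.

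For every other chain we shall see that each eigenvalue has at most two blocks. Their sizes are then the multiplicities of the eigenvalue in $d$ and in $\chi/d$, where $d(\mu)$ is the monic greatest common divisor of the minors of order $2L+1$ of $\mu-M$. So we have to compute $d$.

### 4.1 Generic fields and one diagonal end

An eigenvalue $\mu\ne0$ has two blocks exactly when $\Omega(\mu)=0$. In that case $U$ and $V$ commute. To see this, note that

$$(u_{L-2}V-u_{L-1})(u_{L-2}U-u_{L-1})=1+u_{L-2}\Omega .$$

If $u_{L-2}\neq0$, the two factors are mutually inverse. If $u_{L-2}=0$, then $U+V$ is scalar.

The diagonal entries of $[U,V]$ are $\pm\kappa_+\kappa_-/\mu^2$. Together with (3.4), this shows that $d=1$ if $\kappa_+\kappa_-\ne0$.

Now let exactly one end be diagonal, say the left one. Then $U=aZ$ commutes with $V$ only if $a=0$, and in that case $\Omega=u_L-u_{L-1}V\ne0$. So each nonzero eigenvalue has one block.

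At $\mu=0$, the vector $\xi$ splits off. On its complement a null vector is determined by $\psi_1$, so the kernel has dimension at most two. This dimension is odd, because $M$ is skew and the complement has odd dimension. Hence $d=\mu$. A diagonal right end is treated in the same way.

### 4.2 Two non-diagonal ends

Choose constant columns $e_0\neq0$, $e_1$ and rows $\ell_0\neq0$, $\ell_1$ with

$$\langle\alpha|e_0=\ell_0|\beta\rangle=0,\qquad\langle\alpha|e_1=\ell_1|\beta\rangle=1 .$$

The first equation of (2.1) says that $\psi_1=s\,e_0+v_0\,\mu e_1$ for some number $s$. The recursion gives $\psi_2,\dots,\psi_{L+1}$. Contracting the second equation of (2.2) with $\ell_1$ gives $v_{L+1}$.

None of these steps divides by $\mu$. Therefore $\mu-M$ is equivalent over $\mathbb C[\mu]$ to the direct sum of an identity matrix and the $2\times2$ matrix

$$\Theta=\binom{\ell_0}{\mu\ell_1}\,\Omega\;(e_0,\ \mu e_1).$$

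There are thus at most two blocks per eigenvalue, and $d$ is the greatest common divisor of the entries of $\Theta$. Only the case $\kappa_+\kappa_-=0$ remains. In it, either $\alpha\beta\ne0$ or the chain is triangular.

**The case $\alpha\beta\neq0$.** Up to constant factors we may take $e_0=Z|\alpha\rangle$, $e_1=|\alpha\rangle$, $\ell_0=\langle\beta|Z$ and $\ell_1=\langle\beta|$. Then

$$Ue_0=ae_1,\quad Ue_1=ae_0+\tfrac{2\alpha}\mu e_1,\quad \ell_0V=b\ell_1,\quad\ell_1V=b\ell_0+\tfrac{2\beta}\mu\ell_1 .$$

Also $\ell_0e_0=\ell_1e_1=\kappa_+$ and $\ell_0e_1=\ell_1e_0=\kappa_-$. It follows that

$$\begin{aligned}
\Theta_{11}&=\kappa_+F-\kappa_-(a+b)u_{L-1},\\
\Theta_{12}&=\kappa_-(\mu F-2\alpha u_{L-1})-\kappa_+\big[(a+b)\mu u_{L-1}-2\alpha b\,u_{L-2}\big],\\
\Theta_{21}&=\kappa_-(\mu F-2\beta u_{L-1})-\kappa_+\big[(a+b)\mu u_{L-1}-2\beta a\,u_{L-2}\big],\\
\Theta_{22}&=\kappa_+\big[\mu^2F-2(\alpha+\beta)\mu u_{L-1}+4\alpha\beta u_{L-2}\big]-\kappa_-\mu\big[(a+b)\mu u_{L-1}-2(\alpha b+\beta a)u_{L-2}\big].
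\end{aligned}$$

Since $\kappa_+^2-\kappa_-^2=4\epsilon\alpha\beta$, only one of $\kappa_\pm$ vanishes.

Suppose $\kappa_+=0$. If $a+b=0$ and $\alpha=\beta$, we read off $d=\mu F-2\alpha u_{L-1}$. Otherwise $u_{L-1}$ lies in the ideal generated by the entries, and reduction modulo $u_{L-1}$ gives

$$d=\gcd\big(u_{L-1},\ (1-ab)\mu,\ (\alpha b+\beta a)\mu\big).$$

So $d=u_{L-1}$ if $ab=1$ and $\alpha b+\beta a=0$. If not, $d=\mu$ for even $L$ and $d=1$ for odd $L$.

Suppose $\kappa_-=0$. The ideal contains $F$. Modulo $F$, the other entries are nonzero constant multiples of $u_{L-2}$ times

$$(a+b)(1-ab)-2\alpha b,\qquad(a+b)(1-ab)-2\beta a,\qquad(\alpha+\beta)(1-ab)-2\alpha\beta .$$

These three numbers vanish exactly when $\alpha b=\beta a$ and $(\alpha+\beta)(1-ab)=2\alpha\beta$, and then $d=F$. Otherwise $d=\gcd(F,u_{L-2})$, which is $\mu$ for odd $L$ and 1 for even $L$.

**The triangular case.** Up to constant factors, the entries of $\Theta$ are $0$, $\mu D_+$, $\mu D_-$ and $\mu t$, where

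$$t=(\alpha_+^2+\epsilon\beta_+^2)u_{L-1}-(b\alpha_+^2-\epsilon a\beta_+^2)u_{L-2}.$$

Hence $d=\mu\gcd(F,(a+b)u_{L-1},t)$.

If $a+b\ne0$, we reduce modulo $u_{L-1}$. The gcd is $u_{L-1}$ when $ab=1$ and $b\alpha_+^2=\epsilon a\beta_+^2$, and it is 1 otherwise.

If $a+b=0$, put $w_n=u_n+au_{n-1}$. Then $t=(\alpha_+^2+\epsilon\beta_+^2)w_{L-1}$ and $F=w_L-aw_{L-1}$. The $w_n$ obey the Chebyshev recursion with $w_0=1$, so consecutive ones are coprime. The gcd is $F$ when $\alpha_+^2+\epsilon\beta_+^2=0$, and it is 1 otherwise.

We have proved the following.

**Theorem 1.** *For a non-diagonal chain, the Jordan blocks of $M$ at any eigenvalue have the sizes given by its multiplicities in $d$ and in $\chi/d$. In the five cases of table 1, $d$ is as listed there. In all other cases $d=1$ if $\kappa\ne0$, and $d=\mu$ if $\kappa=0$.*

**Table 1.** Fields with a nontrivial divisor $d$.

| row | type | conditions | $d$ |
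|---|---|---|---|
| 1 | $\alpha\beta\ne0,\ \kappa_+=0$ | $a+b=0,\ \alpha=\beta$ | $\mu F-2\alpha u_{L-1}$ |
| 2 | $\alpha\beta\ne0,\ \kappa_+=0$ | $a+b\ne0,\ ab=1,\ \alpha b+\beta a=0$ | $u_{L-1}$ |
| 3 | $\alpha\beta\ne0,\ \kappa_-=0$ | $\alpha b=\beta a,\ (\alpha+\beta)(1-ab)=2\alpha\beta$ | $F$ |
| 4 | triangular | $a+b=0,\ \alpha_+^2+\epsilon\beta_+^2=0$ | $\mu F$ |
| 5 | triangular | $a+b\ne0,\ ab=1,\ b\alpha_+^2=\epsilon a\beta_+^2$ | $\mu u_{L-1}$ |

If $\kappa=0$, the parity of $d$ shows that the blocks at zero have odd size, with two exceptions: row 4 with $L$ odd, and row 5 with $L$ even. We call these the *even cases*. In them $M$ has two blocks of the same even size at zero. A diagonal chain always has odd blocks at zero.

## 5 Jordan form of the Hamiltonian

We use a standard fact about half-spin representations. Let $X\in so(\mathcal V)$ have eigenvalues $\pm x_1,\dots,\pm x_{L+1}$. Its image has the eigenvalues $\frac12\sum s_ix_i$, where $s_i=\pm1$ and $\prod s_i$ has a prescribed value. For that value $\prod s_ix_i=\mathrm{Pf}\,X$, where Pf is the suitably normalized Pfaffian, an invariant polynomial on $so(\mathcal V)$.

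By (3.4), $(\mathrm{Pf}\,M)^2=\kappa^2$. Both $\mathrm{Pf}\,M$ and $\kappa$ are polynomials in the fields, so they agree up to one overall sign.

To find this sign, take $a=b=0$ and $\alpha_\pm=1$, and compare the chains $\beta_\pm=1$ and $\beta_\pm=-1$. Both are hermitian. They have the same real $\mu_i$ and opposite $\kappa$. The largest level occurring in either chain is $\frac14\sum|\mu_i|$. The first Hamiltonian has non-negative entries, equal in modulus to those of the second. By the Perron–Frobenius theorem this level belongs to the first. Therefore

$$\mathrm{Pf}\,M=\kappa.\tag{5.1}$$

Next let $M=M_s+M_n$ be the Jordan decomposition, which the half-spin representation preserves. The centralizer of $M_s$ is reductive. By the Jacobson–Morozov theorem [13], it contains an $sl_2$ with raising element $M_n$ and a Cartan element $Y$.

In any representation, each eigenspace of $M_s$ is an $sl_2$-module whose irreducible summands are the Jordan blocks. On a block of size $k$, the element $Y$ has eigenvalues $k-1,k-3,\dots,1-k$.

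We therefore attach to each block of $M$, with eigenvalue $\mu$ and size $k$, the *labels*

$$(\mu,k-1),\ (\mu,k-3),\ \dots,\ (\mu,1-k).$$

All labels together form $L+1$ pairs $\pm(\mu_i,h_i)$, and we choose one from each pair. In the even cases, we choose at $\mu=0$ all the labels of one block.

The joint eigenvalues of $M_s$ and $Y$ on the spin chain are $\frac12\sum s_i(\mu_i,h_i)$, with $\prod s_i$ fixed. If $\kappa\ne0$, (5.1) fixes this product. If there is an odd block at zero, one label is $(0,0)$ and both values of the product give the same result. The even cases are treated in the appendix.

Accordingly, call a sign vector $(s_1,\dots,s_{L+1})$ *admissible* if

- $\prod_is_i\mu_i=\kappa$, when $\kappa\ne0$;
- $\prod_is_i=1$, when $\kappa=0$ outside the even cases;
- $\prod_is_i\prod_{\mu_i\ne0}\mu_i=\varpi$, in the even cases.

Here, with $F_*$ the lowest nonzero coefficient of $F$,

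$$\varpi=(-1)^{(L+1)/2}\,\frac{\alpha_+}{\beta_+}F_*\quad\text{(row 4)},\qquad\varpi=-\frac L2\,b(a+b)\frac{\alpha_+}{\beta_+}\quad\text{(row 5)}.\tag{5.2}$$

Counting $sl_2$-modules by their weights gives the Jordan form.

**Theorem 2.** *Let $N(\mathcal E,h)$ be the number of admissible sign vectors with $\frac14\sum s_i\mu_i=\mathcal E$ and $\frac12\sum s_ih_i=h$. For all boundary fields, the number of Jordan blocks of $H$ with eigenvalue $\mathcal E$ and size $n$ is*

$$N(\mathcal E,n-1)-N(\mathcal E,n+1).$$

In particular, $H$ is diagonalizable exactly when all $h_i$ vanish. For a non-diagonal chain this means that $\chi/d$ has simple zeros.

For $\kappa\ne0$ and $\mathrm{Re}\,\mu_i\ge0$, the sign $\eta$ of [1] is $(-1)^{L+1}\kappa/\prod\mu_i$. The formula found in [1] for special fields, and in [8] for hermitian ones, thus holds for all fields.

## 6 Size of the Jordan blocks

Put

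$$\nu=\tfrac12\sum_i|h_i|=\tfrac14\sum_{\text{blocks of }M}\lfloor k^2/2\rfloor ,$$

where $k$ is the size of the block. Some label has $|h_i|\le1$, and its sign can be used to satisfy the sign rule. Hence the largest block of $H$ has size between $\nu$ and $\nu+1$.

We regard $\chi$ as a polynomial of degree $L+1$ in $y=\mu^2=z+2+1/z$. Let $m$ be its multiplicity at $y=0$, and let $k_y$ be its multiplicity at a zero $y\ne0$. The function $\lfloor k^2/2\rfloor$ is convex, and there are at least two blocks at zero if $m>0$. Therefore

$$\nu\le\tfrac12m(m-1)+\sum_{y\ne0}\lfloor k_y^2/4\rfloor,\tag{6.1}$$

with equality if the chain is non-diagonal and not in table 1.

The behaviour of $\nu$ is governed by

$$\Delta(z)=R^2-4PP^*,$$

which depends on $L$ only through $\epsilon$.

### 6.1 The case $\Delta\not\equiv0$

We count multiple zeros by a Wronskian argument of Mason–Stothers type. Write $\theta=z\,d/dz$ and $\tilde f(z)=f(1/z)$. Put $n=L+2$, $r=z^{-2}R$, $P_1=\theta P-nP$, and

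$$g=(y-4)\chi=z^{-n}P+z^n\tilde P+r,\qquad G=P_1\tilde P+\tilde P_1P .$$

Differentiation gives

$$z^{-n}G=\tilde P_1(g-r)+\tilde P\,\theta(g-r),\qquad z^nG=P_1(g-r)-P\,\theta(g-r).$$

Multiplying these identities shows that

$$W=G^2-(\tilde P_1r+\tilde P\theta r)(P_1r-P\theta r)$$

lies in the ideal generated by $g$ and $\theta g$.

Since $\tilde W=W$, it is a polynomial in $y$, of degree at most 8. Both terms have $z^8$-coefficient $4L^2E^4$, so the degree is at most 7.

Next we show $W\not\equiv0$. Let $\Phi_\pm$ be the roots of $\Phi^2+r\Phi+P\tilde P=0$. They are distinct algebraic functions, because $\Delta\not\equiv0$. With $\lambda=P_1/P$ we have

$$W=P\tilde P\,g_+g_-,\qquad g_\pm=\lambda\Phi_\pm-\tilde\lambda\Phi_\mp+\theta r .$$

Differentiating $\Phi_++\Phi_-=-r$ and $\Phi_+\Phi_-=P\tilde P$ gives

$$g_\pm=(\lambda-\theta\Phi_\pm/\Phi_\pm)(\Phi_\pm-\Phi_\mp).$$

If $W\equiv0$, the two roots are therefore $\gamma z^{-n}P$ and $z^n\tilde P/\gamma$ for a constant $\gamma\neq0$. Their sum has a pole of order $n>2$ at $z=0$, which $r$ does not have.

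At a zero $y\ne0,4$ of $\chi$, the order of $W$ is at least $k_y-1$. At $y=0$ and $y=4$ the map $z\mapsto y$ is two-to-one, and $W$ has even order in $z$. So the order of $W$ in $y$ is at least $m$ at $y=0$. At $y=4$ it is at least one more than the multiplicity of $\chi$ there, even if that multiplicity is zero. Consequently

$$m+\sum_{y\ne0}(k_y-1)\le6 .$$

In this range $\frac12m(m-1)\le\frac52m$ and $\lfloor k^2/4\rfloor\le2(k-1)$. Thus (6.1) gives $\nu\le15$.

### 6.2 Diagonal chains and table 1

Each of $D_\pm$, and each $d$ in table 1, has the form

$$\frac{f(1/x)-f(x)}{x-1/x},\qquad f=x^{-n}\varphi(x),\quad\varphi(0)=1 .$$

The data are as follows.

- For $D_\pm$: $n=L+1$ and $\varphi=(1\pm ax)(1\pm bx)$.
- In rows 1 and 4: $n=L+2$ and $\varphi=(1+x^2)(1+abx^2)-2\alpha x^2$.
- In row 2: $n=L$ and $\varphi=1$.
- In rows 3 and 5: $n=L+1$ and $\varphi=1+abx^2$.

Take the Wronskian of $f(x)$ and $f(1/x)$ with respect to $\log x$. It is a polynomial in $\mu$ of degree at most $\deg\varphi$, and it is nonzero because $2n>\deg\varphi$. At a zero of multiplicity $k$ it vanishes to order at least $k-1$. Hence $\sum(k-1)\le\deg\varphi$.

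The polynomial $\chi/d^2$ has degree 0 in rows 1 and 4, degree 4 in row 2, and degree 2 in rows 3 and 5. So both $d$ and $\chi/d$ satisfy $\sum(k-1)\le4$, as do $D_\pm$. Since $\lfloor k^2/2\rfloor\le3(k-1)$ for $k\le5$, we obtain $\nu\le6$.

### 6.3 The remaining chains with $\Delta\equiv0$

Here $4P^*q=(2z^LP^*+R)^2$. A simple zero $y\ne0,4$ of $\chi$ therefore gives two zeros $z,1/z$ of the quartic $P^*$. So $\chi$ has at most four simple zeros in $y$.

Equality holds in (6.1), and each multiple zero contributes at least half its multiplicity. Hence $\nu\ge(L-3)/2$.

**Theorem 3.** *If $\Delta\equiv0$ and the chain is neither diagonal nor in table 1, then $H$ has a Jordan block of size at least $(L-3)/2$. For all other fields and every $L$, no Jordan block of $H$ has size greater than 16.*

## 7 Factorization of the polynomial

Put two nonzero complex numbers in the same *class* if their ratio is a root of unity. The zeros of a product of cyclotomic polynomials lie in one class. Those of a product of $k$ binomials $1-\gamma z^n$, which is the ansatz of [1], lie in at most $k$ classes.

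Assume that the zeros of $q$ lie in at most $k$ classes and that $L>176k+16$. Write $q(z)=Q(z,z^L)$ with

$$Q(z,w)=P(z)+wR(z)+w^2P^*(z).$$

### 7.1 The factors of $Q$ are binomials

We use the following theorem of Beukers and Smyth [14]. Let a complex Laurent polynomial in two variables have no factor $z^mw^n-\omega$ with $\omega$ a root of unity. Then it vanishes on at most $22\mathcal A$ pairs of roots of unity, where $\mathcal A$ is the area of its Newton polygon.

Suppose that $Q_1$ is an irreducible factor of $Q$ which involves $w$ and is not a binomial. For any $z_0\ne0$, the theorem applies to $Q_1(z_0z,z_0^Lw)$ with $\mathcal A\le8$. Therefore $q_1(z)=Q_1(z,z^L)$ has at most 176 distinct zeros in each class.

We now bound the number of distinct zeros from below. Put $Q_1'=(z\partial_z+Lw\partial_w)Q_1$. If $Q_1$ divided $Q_1'$, the quotient would be a constant. That constant would be zero because $Q_1(0,0)\ne0$, and this is impossible since $Q_1$ is not constant.

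So the resultant of $Q_1$ and $Q_1'$ with respect to $w$ is a nonzero polynomial in $z$, of degree at most 16. Since $Q_1'(z,z^L)=\theta q_1$, it vanishes to order at least $j-1$ at any zero of $q_1$ of multiplicity $j$. As $\deg q_1\ge L$, there are at least $L-16>176k$ distinct zeros, a contradiction.

Hence $Q/P$ is either $(1-\gamma z^mw)(1-\gamma'z^{m'}w)$ or $1-\gamma z^mw^2$, with non-negative exponents.

### 7.2 Enumeration

Let $n=\deg P$ and $\Sigma_s=(1-sz)(1-z/s)$. By section 7.1, $P^*=\pm z^{4-n}P$, and $R/P$ is a polynomial with at most two terms.

**The case $n=4$.** Here $E\ne0$ and $R=-2EP$. Since $R$ is palindromic, so is $P$. Thus $E^2=1$, $P=\Sigma_s\Sigma_t$ and $Q=P(1-Ew)^2$.

By (3.3), $R(1)=-2P(1)$. For $E=-1$ this forces $P(1)=0$, which is entry 14 of [1]. For $E=1$ there is no condition on $s$ and $t$. Indeed, $R=-2P$ holds for $c=-P(-1)/2$, because a palindromic quartic is determined by its values at $0$ and $\pm1$.

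**The case $n\le3$.** Here $E=0$ and

$$R=-z\big[\tfrac12P(1)(1+z)^2+c(1-z)^2\big].$$

If $R=0$, then $P(1)=c=0$. So $P$ is one of

$$1-z,\quad1-z^2,\quad(1-z)^2,\quad(1-z)\Sigma_s,\quad(1+z)(1-z)^2 .$$

These give entries 1, 2, 9 (with $s=i$), 11 and 4.

If $R\neq0$, then $P$ divides the bracket, so $n\le2$. There are four possibilities.

- For $n=2$, the bracket is a constant times $P=\Sigma_s$. Evaluation at $z=1$ shows that the constant is 2 or that $s=1$. This gives entries 10 and 9.
- For $P=1+z$ we need $c=0$, which is entry 3.
- For $P=1-z$ we have $Q/P=1-cz(1-z)w-z^3w^2$. This is a product of two binomials only for $c=\pm1$, which gives entries 7 and 8.
- For $P=1$, the polynomial $R$ has at most two terms only for $c=\pm\frac12$. This gives entries 5 and 6.

**Table 2.** The factorizable cases, numbered as in [1].

| entry | $q(z)$ |
|---|---|
| 1 | $(1-z)(1-z^{2L+3})$ |
| 2 | $(1-z^2)(1-z^{2L+2})$ |
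| 3 | $(1+z)(1-z^{L+1})(1-z^{L+2})$ |
| 4 | $(1+z)(1-z)^2(1+z^{2L+1})$ |
| 5 | $(1-z^{L+1})(1-z^{L+3})$ |
| 6 | $(1-z^{L+2})^2$ |
| 7, 8 | $(1-z)(1\mp z^{L+1})(1\pm z^{L+2})$ |
| 9 | $(1-z)^2(1-sz^{L+1})(1-z^{L+1}/s)$ |
| 10 | $\Sigma_s\,(1-z^{L+1})^2$ |
| 11 | $\Sigma_s\,(1-z)(1-z^{2L+1})$ |
| 14 | $\Sigma_s\,(1-z)^2(1+z^L)^2$ |
| **new** | $\Sigma_s\Sigma_t\,(1-z^L)^2$ |

Entries 12, 13, 15 and 16 of [1] are the subfamilies $t=-s$, $t=i$, $t=1$ and $t=-1$ of the last line.

**Theorem 4.** *If the zeros of $q$ lie in at most $k$ classes and $L>176k+16$, then $q$ is in table 2. Conversely, every entry of table 2 occurs for every $L$, and its zeros lie in at most five classes.*

In particular, table 2 contains every factorization into a fixed number of binomials that is valid for arbitrary $L$. This answers the first open question of [1].

## 8 Examples

### 8.1 The two-parameter family

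Put $S=s+1/s$ and $T=t+1/t$. For the last line of table 2,

$$\chi=u_{L-1}^2\,(\mu^2-2-S)(\mu^2-2-T).$$

The levels of $H$ are

$$\mathcal E=\frac12\sum_{j=1}^{L-1}s_j\cos\frac{\pi j}L+\frac14\left(s_L\sqrt{2+S}+s_{L+1}\sqrt{2+T}\right).$$

For even $L$ there is a zero mode, and all choices of signs give levels. For odd $L$ the sign rule reads

$$(-1)^{(L-1)/2}\sqrt{2+S}\,\sqrt{2+T}\,\prod_js_j=\kappa .$$

Take $L$ odd, $s$ and $t$ generic, and $\kappa_+=0$. By (3.3), the family is realized by each of the following choices:

- (A) $a=-b=i$, $\ 2\alpha=2+S$, $\ 2\beta=2+T$;
- (B) $a^2=-st$, $\ b=1/a$, $\ 2\alpha=(1+s)(1+t)$, $\ \beta=\alpha/(st)$.

We can choose the common sign of $\beta_\pm$ so that the two values of $\kappa$ agree. The spectra then coincide.

Chain (B) belongs to row 2 of table 1 and is diagonalizable. Chain (A) has $d=1$, and its largest Jordan block has size $(L+1)/2$. So equal spectra do not imply similarity, as was observed for other boundary terms in [10].

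### 8.2 A block of size 11

Take $L=4$, $P=1+8z+26z^2+40z^3+9z^4$ and $E=-3$. Then $\alpha\beta=P(-1)/4=-3$. Choosing $\kappa=0$ gives $c=6$ and

$$R=6-48z-84z^2-48z^3+6z^4 .$$

Hence $q=(1-z)^2(1+z)^{10}$ and $\chi=\mu^{10}$. The coefficient of $z$ in $\Delta$ is $-1024$, so $\Delta\not\equiv0$.

Row 1 of table 1 is excluded because $P$ is not a square, and row 2 because $E\ne1$. Thus $M$ has blocks of sizes 9 and 1. By Theorem 2, $H$ is nilpotent with blocks of sizes 11 and 5.

## 9 Guide

To find the Jordan form of a given chain, proceed as follows.

1. Compute $\chi$ from (3.2) and (3.3). If $q$ is in table 2, its zeros are explicit.
2. Read off $d$ from Theorem 1. The multiplicities in $d$ and $\chi/d$ are the block sizes of $M$. For a diagonal chain, use $D_\pm$ and add two zero blocks of size 1.
3. Form the labels and the admissible sign vectors of section 5, and apply Theorem 2.

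If only the spectrum is wanted and $\kappa\neq0$, choose one zero of $\chi$ from each pair $\pm\mu_i$ so that their product is $\kappa$. The levels of $H$ are the numbers $\frac14\sum\mu_i$ obtained from all such choices.

## 10 Discussion and open questions

Theorems 1 and 2 reduce the normal form of (1.1), for all fields, to the zeros of one polynomial and the conditions of table 1. Theorem 4 says when these zeros are of cyclotomic type. Two quantitative points remain open.

a) By section 8.2, the best constant in Theorem 3 lies between 11 and 16. We have not determined it.

b) The threshold on $L$ in Theorem 4 has not been optimized. Accidental factorizations that occur only for particular short chains are not classified.

## Appendix. Zero modes of even size

In the even cases, the generalized kernel of $M$ is a sum $\mathcal W\oplus\mathcal W^*$ of two irreducible $sl_2$-modules of even dimension $k$. Such a module carries no nonzero invariant symmetric form. So both are isotropic, and they are dual to each other. Let $\mathcal V_1$ be their orthogonal complement.

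For $X=(X_0,X_1)\in gl(\mathcal W)\oplus so(\mathcal V_1)$ we have

$$\mathrm{Pf}\,X=\det X_0\;\mathrm{Pf}_1X_1,\qquad\det(\mu-X)=\det(\mu-X_0)\det(\mu+X_0)\det(\mu-X_1),\tag{A.1}$$

where $\mathrm{Pf}_1$ is a Pfaffian on $so(\mathcal V_1)$. Apply this to $M_s+\delta Y$, divide by $\delta^k$, and let $\delta\to0$. This gives the sign rule of section 5 with $\varpi=\mathrm{Pf}_1(M|_{\mathcal V_1})$. It remains to compute $\varpi$.

Let $\partial$ denote $\partial/\partial\alpha_-$ at $\alpha_-=0$. Scaling $\mathcal W$ and $\mathcal W^*$ by reciprocal factors fixes $M$ and leaves Pf and the characteristic polynomial invariant. Therefore only the component of $\partial M$ in $gl(\mathcal W)\oplus so(\mathcal V_1)$ affects their first derivatives, and (A.1) may be used.

Put $e=\partial\det X_0$. Then (5.1) gives $e\varpi=\beta_+$. Since $k$ is even and $\det(M|_{\mathcal V_1})=-\epsilon\varpi^2$, the coefficient of $\mu^k$ in $\partial\chi$ is

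$$-2\epsilon\,e\varpi^2=-2\epsilon\,\varpi\beta_+.\tag{A.2}$$

We can also compute $\partial\chi$ from (3.1). The matrices $\Omega$ and $V$ are triangular, and $\partial\Omega=\alpha_+(u_{L-2}V-u_{L-1})/\mu$. Hence

$$\partial\chi=-2\alpha_+\,\mu\,u_{L-1}\big[F-b(a+b)u_{L-2}\big].$$

In row 4 with $L$ odd, we have $a+b=0$, $u_{L-1}(0)=(-1)^{(L-1)/2}$ and $F=F_*\mu^{k-1}+\dots$. In row 5 with $L$ even, we have $k=2$, $F=O(\mu^2)$ and $u_{L-1}u_{L-2}=\frac L2\mu+O(\mu^3)$. Comparison with (A.2) gives the two values in (5.2).
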